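# Integral Representations of Finite Classical Groups in Odd Characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q$ be odd and let $G$ be a central quotient of $\mathrm{SL}_n(q)$, $\mathrm{SU}_n(q)$, $\mathrm{GL}_n(q)$, $\mathrm{GU}_n(q)$ or $\mathrm{Sp}_{2n}(q)$, or a special orthogonal group over $\mathbb F_q$. We prove that every complex representation of $G$ can be written over $\mathbb Z[\zeta_e]$, where $e$ is the least common multiple of $4$ and the exponent of $G$. This settles the integral form of Brauer's splitting field theorem for three families of quasi-simple groups of unbounded rank. Knapp and Schmid reduced the general question to quasi-simple groups in 1997. We compute a Steinitz class from an invariant bilinear form, normalised by a monomial character in which the representation has odd multiplicity.

## 1. Introduction

### 1.1 Overview

By a theorem of Brauer, every complex representation of a finite group $G$ of exponent $e$ can be written over $\mathbb Q(\zeta_e)$. It then has an invariant lattice over $\mathbb Z[\zeta_e]$. This lattice need not be free, so it need not provide matrices with integral entries. The obstruction is its Steinitz class. Brauer's induction theorem does not remove the obstruction, since it only expresses a character as a difference of monomial characters.

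Whether a free invariant lattice always exists is a long-standing question. Cliff, Ritter and Weiss [CRW] proved that it does for solvable groups. Knapp and Schmid [KS] showed that the answer is positive for all finite groups if it is positive for all quasi-simple groups. The groups $\mathrm{SL}_2(q)$ were studied by Riese [Ri]. We have not found in the literature a solution for any family of quasi-simple groups of Lie type of unbounded rank.

### 1.2 Free lattices

Our main result applies to every irreducible character, with no restriction on the rank or on the size of the field.

**Theorem A.** *Let $q$ be a power of an odd prime, and let $G$ be one of the following:*

- *a quotient of $\mathrm{GL}_n(q)$, $\mathrm{GU}_n(q)$, $\mathrm{SL}_n(q)$, $\mathrm{SU}_n(q)$ or $\mathrm{Sp}_{2n}(q)$ by a central subgroup;*
- *a special orthogonal group $\mathrm{SO}_n^{\pm}(q)$, with $n$ of either parity.*

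*If $e$ is a multiple of $4$ and of the exponent of $G$, then every complex representation of $G$ is equivalent to one with entries in $\mathbb Z[\zeta_e]$.*

The exponent of a non-abelian group in this list is already divisible by $4$, except for $\mathrm{PSL}_2(q)$ with $q\equiv\pm3\pmod 8$. We obtain the following instances of the problem left by [KS].

**Corollary B.** *Let $q$ be odd, and let $G$ be quasi-simple with simple quotient $\mathrm{PSL}_n(q)$ or $\mathrm{PSU}_n(q)$, $n\geq3$, or $\mathrm{PSp}_{2n}(q)$, $n\ge2$. Assume that $G$ is not an exceptional cover of $\mathrm{PSU}_4(3)$. Then every complex representation of $G$ can be written over $\mathbb Z[\zeta_e]$, where $e$ is the exponent of $G$.*

### 1.3 Forms and odd models

Each irreducible representation under consideration is carried to its dual by an involutory automorphism, so it has a twisted invariant bilinear form. We look for a lattice whose Gram determinant has the same valuation at any two primes of $\mathbb Q(\zeta_e)$ above the same rational prime. Galois-stable ideals of a cyclotomic field are principal, so such a lattice reduces the problem to a discriminant calculation.

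The form is defined only up to a scalar, and one scalar has to work at all primes. We fix it using a monomial character that contains the given character with odd multiplicity and is projective at almost every prime. In type $A$ this comes from Kawanaka's generalised Gelfand–Graev characters [Ka]. For unipotent characters in other types, projective characters with multiplicity one are provided by Brunat, Dudas and Taylor [BDT]. We need non-unipotent characters, but only the parity of the multiplicity. We therefore use a real induction argument of the kind introduced by Serre [Se].

The dualising involutions are those of Prasad [Pr] and Arote–Mishra [AM]. Computing a discriminant by restriction to a subgroup of odd order is a method of Nebe [Ne].

### 1.4 Content

Part I concerns arbitrary finite groups. Section 3 gives a criterion for freeness, Section 4 treats primes whose inertia group contains a suitable involution, and Section 5 constructs the monomial characters. Part II verifies the criterion. Sections 6–8 construct the lattices, using the Morita equivalences of Bonnafé and Rouquier [BR]. Section 9 computes the discriminants, and Section 10 concludes.

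### 1.5 Further directions

The question remains open for arbitrary finite groups. We do not treat groups in characteristic $2$, general spin groups and their simple quotients, or exceptional groups. In types $E_7$ and $E_8$ there are infinite families of characters that no automorphism sends to their complex conjugates, and our method does not apply to these.

## 2. Basic Setup and Notation

### 2.1 Cyclotomic fields

Throughout, $e$ is a multiple of $4$. We put $K=\mathbb Q(\zeta_e)$, $\mathcal O=\mathbb Z[\zeta_e]$ and $\mathcal G=\mathrm{Gal}(K/\mathbb Q)$.

The product of the primes of $K$ above a rational prime $\ell$ is generated by $\ell$, or by $1-\zeta$ for an $\ell$-power root of unity $\zeta$. Hence *every $\mathcal G$-stable fractional ideal is principal*.

Let $\mathcal U$ be the group of $c\in K^\times$ such that $c\mathcal O$ is $\mathcal G$-stable. It contains $\mathbb Q^\times$, the units, and the non-zero numbers $1\pm\zeta$ with $\zeta\in K$ a root of unity. An element of $K^\times$ lies in $\mathcal U$ as soon as one of its positive powers does.

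**Lemma 2.1.** *Let $\tilde e$ be a multiple of $e$ with the same prime divisors, and let $\tilde K=\mathbb Q(\zeta_{\tilde e})$. If a positive power of $c\in\tilde K^\times$ lies in $K$, then $c$ is a root of unity times an element of $K$.*

*Proof.* By induction we may assume $\tilde e=re$ with $r$ prime. Let $\sigma$ generate $\mathrm{Gal}(\tilde K/K)$. Then $\eta=\sigma(c)/c$ is a root of unity of norm $1$.

The norm of $\eta$ is $\eta^r$, unless $r=2$ and $\eta\notin K$, when it is $-\eta^2$. The latter cannot equal $1$, because $\sqrt{-1}\in K$. So $\eta^r=1$, and $c\zeta_{\tilde e}^{\,j}$ is fixed by $\sigma$ for some $j$. ∎

### 2.2 Lattices and forms

> Until the end of Part I, $G$ is a finite group whose exponent divides $e$, and $V$ is a simple $KG$-module with character $\chi$ and dimension $d$. We fix an automorphism $x$ of $G$ with $x^2=1$ and $\chi\circ x=\overline\chi$.

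There is a non-degenerate bilinear form $B$ on $V$ with $B(gv,x(g)w)=B(v,w)$. It is unique up to a scalar, and is therefore symmetric or alternating. Let $\delta\in K^\times/K^{\times2}$ be its determinant.

Put $G^+=G\rtimes\langle x\rangle$, whose elements act on $G$ by conjugation. For $z=g_0x$ with $g_0\in G$, set $B_z(v,w)=B(v,g_0^{-1}w)$. Then
$$B_z(gv,z(g)w)=B_z(v,w).\tag{2.1}$$
The determinants of $B_z$ and $B$ differ by a root of unity.

Let $\mathfrak p$ be a prime of $K$ above $\ell$, with uniformiser $\varpi$. A *lattice* in the completion $V_{\mathfrak p}$ always means a $G$-stable lattice. For two lattices, we write $[\Lambda':\Lambda]$ for the Brauer character of $\Lambda'/(\Lambda\cap\Lambda')$ minus that of $\Lambda/(\Lambda\cap\Lambda')$. Thus $[\varpi^{-1}\Lambda:\Lambda]=\chi^\circ$, the reduction of $\chi$.

Let $\Lambda^\#$ be the dual lattice with respect to $B$, and put
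$$\partial(\Lambda)=[\Lambda^\#:\Lambda].$$
The integer $\partial(\Lambda)(1)$ is the valuation of the Gram determinant of $\Lambda$. We shall often assume:

$(\mathrm D_\ell)$ At each prime above $\ell$, every irreducible constituent $\varphi$ of $\chi^\circ$ satisfies $\varphi\circ x=\overline\varphi$.

Under this assumption
$$[\Lambda'^\#:\Lambda^\#]=-[\Lambda':\Lambda],\qquad\partial(\Lambda')=\partial(\Lambda)-2[\Lambda':\Lambda].\tag{2.2}$$
In particular, $\partial(\Lambda)$ modulo $2$ does not depend on $\Lambda$. If $x$ sends every irreducible character of $G$ to its conjugate, then $(\mathrm D_\ell)$ holds for all $\ell$, by surjectivity of the decomposition map.

# Part I. Lattices with a twisted form

## 3. Balanced Primes

### 3.1 A criterion for freeness

**Definition 3.1.** An *odd model* of $V$ is a triple $(H,\lambda,z)$ such that:

- $\lambda$ is a linear character of a subgroup $H\leq G$;
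- $z\in G^+\setminus G$ normalises $H$, and $\lambda\circ z=\lambda^{-1}$;
- the $\lambda$-eigenspace $V_\lambda$ has odd dimension $m$.

By (2.1), the form $B_z$ is non-degenerate on $V_\lambda$. Since $m$ is odd, we can scale $B$ so that $B_z|_{V_\lambda}$ has determinant $1$ in some basis. We always use this normalisation when a model has been chosen.

If $\ell\nmid|H|$, then $\Lambda_\lambda$ is a direct summand of $\Lambda$, and $(\Lambda^\#)_\lambda$ is its dual for $B_z$. Consequently
$$\langle\partial(\Lambda),\lambda\rangle_H\ \text{ is even},\qquad\langle\chi^\circ,\lambda\rangle_H=m\ \text{ is odd}.\tag{3.1}$$

**Definition 3.2.** A prime $\ell$ is *balanced* if there is an integer $t_\ell$ such that, for every $\mathfrak p\mid\ell$, some lattice $\Lambda\subset V_{\mathfrak p}$ has $\partial(\Lambda)(1)=t_\ell$.

**Proposition 3.3.** *Suppose that $V$ has an odd model and that every prime dividing $|G|$ is balanced. If $d$ is odd, or if $\delta\in\mathcal UK^{\times2}$, then $V$ contains a free $G$-stable $\mathcal O$-lattice.*

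*Proof.* If $\ell\nmid|G|$ then $\chi^\circ$ is irreducible, so $\partial(\Lambda)=j\chi^\circ$ for some $j$. By (3.1), $j$ is even, and a multiple of $\Lambda$ is self-dual. Any fixed global lattice is self-dual at almost all primes. We can therefore glue the local lattices to a $G$-stable $\mathcal O$-lattice $\Lambda$ whose Gram determinant ideal is $\mathcal G$-stable.

Fix a basis of $V$, represent $\delta$ by its Gram determinant, and identify $\bigwedge^d\Lambda$ with a fractional ideal $\mathfrak d$. Then $\delta\mathfrak d^2$ is $\mathcal G$-stable.

If $\delta=uc^2$ with $u\in\mathcal U$, then $c\mathfrak d$ is $\mathcal G$-stable. So $\mathfrak d$ is principal and $\Lambda$ is free.

If $d$ is odd, we use instead that $\mathfrak d^2$ is principal. The lattice $\mathfrak d\Lambda$ has Steinitz ideal $\mathfrak d^{d+1}$, so it is free. ∎

### 3.2 Comparing conjugate primes

For $\sigma\in\mathcal G$, let $V^\sigma$ be the Galois twist of $V$, with the twisted form and model. Consider the following property.

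$(\mathrm M_\ell)$ For each $\mathfrak p\mid\ell$ and each $\sigma\in\mathcal G$ fixing the $\ell$-power roots of unity, there is an isomorphism $\Phi$ from the poset of lattices in $V_{\mathfrak p}$ to that of $(V^\sigma)_{\mathfrak p}$ with $[\Phi\Lambda':\Phi\Lambda]=\sigma[\Lambda':\Lambda]$.

These $\sigma$ act transitively on the primes above $\ell$. Moreover, lattices in $(V^\sigma)_{\mathfrak p}$ correspond to lattices in $V_{\sigma^{-1}\mathfrak p}$, compatibly with duality and lengths.

**Proposition 3.4.** *If $\ell\nmid|H|$, and $(\mathrm D_\ell)$ and $(\mathrm M_\ell)$ hold, then $\ell$ is balanced.*

*Proof.* Fix $\Lambda\subset V_{\mathfrak p}$, and fix $\sigma$ and $\Phi$ as above. Let $\Pi$ be the set of all $[\Lambda':\Lambda]$. By (2.2), duality gives $\Pi=\partial(\Lambda)-\Pi$. The corresponding set for $\Phi\Lambda$ is $\sigma\Pi$, so also $\sigma\Pi=\partial(\Phi\Lambda)-\sigma\Pi$. It follows that translation by
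$$\theta=\partial(\Phi\Lambda)-\sigma\partial(\Lambda)$$
preserves $\sigma\Pi$.

There are only finitely many lattices up to homothety, so $\sigma\Pi$ is finite modulo $\mathbb Z\,\sigma\chi^\circ$. The group of translations preserving $\sigma\Pi$ is therefore infinite cyclic. Its generator $\theta_0$ divides $\sigma\chi^\circ$.

By (3.1), $\langle\theta_0,\sigma\lambda\rangle_H$ is odd and $\langle\theta,\sigma\lambda\rangle_H$ is even. Hence $\theta=2j\theta_0$ for some integer $j$. Choose $\Lambda''$ with $[\Lambda'':\Phi\Lambda]=j\theta_0$. Then (2.2) gives $\partial(\Lambda'')=\sigma\partial(\Lambda)$, and the two sides have the same degree. ∎

## 4. Ramified Primes

In this section we assume $(\mathrm D_\ell)$.

**Lemma 4.1.** *Suppose there is an $\varepsilon\in\{0,1\}$ such that $\partial(\Lambda)\equiv\varepsilon\chi^\circ\pmod2$ at all primes above $\ell$. Then $\ell$ is balanced.*

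*Proof.* Replacing $B$ locally by $\varpi B$ adds $\chi^\circ$ to $\partial(\Lambda)$. So it suffices to find a lattice with $\partial=0$ when $\varepsilon=0$.

Take $\Lambda$ maximal subject to $\Lambda\subseteq\Lambda^\#$. Then $Q=\Lambda^\#/\Lambda$ has no non-zero isotropic submodule. Every submodule $X$ thus has the complement $X^\perp$, and $Q$ is semisimple. Its multiplicities are even. We can therefore choose $\Lambda\subseteq\Lambda'\subseteq\Lambda^\#$ with $2[\Lambda':\Lambda]=\partial(\Lambda)$, and (2.2) gives $\partial(\Lambda')=0$. ∎

**Proposition 4.2.** *Let $\tau\in\mathcal G$ be an involution in the inertia group at $\ell$. Let $y_0$ be an automorphism of $G$ commuting with $x$, with $y_0^2=1$ and $\tau\chi=\chi\circ y_0$. Suppose that, for some $g\in G$, the automorphism $y=\mathrm{Ad}(g)\circ y_0$ preserves $H$ and satisfies $\lambda\circ y=\tau\lambda$. Assume one of the following.*

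*(i) $y_0=1$.*

*(ii) $\ell$ is odd, and there is a sign $\omega$ with the following property. At each prime above $\ell$, each composition factor $S$ of the reduction of $V$ admits, over the algebraic closure of the residue field, an operator $y_S$ that induces $y_0$, preserves the $x$-twisted invariant form on $S$, and satisfies $y_S^2=\omega$.*

*Then $\ell$ is balanced.*

*Proof.* **A global root of unity.** Choose a $\tau$-semilinear bijection $J$ of $V$ with $Jh=y_0(h)J$ for all $h\in G$. By Schur's lemma there are $a,\mu\in K^\times$ with
$$J^2=a,\qquad B(Jv,Jw)=\mu\,\tau(B(v,w)).$$
The map $J'=gJ$ preserves $V_\lambda$, and direct calculation gives
$$J'^2=a\,g\,y_0(g),\qquad B_z(J'v,J'w)=\mu\,\tau\big(B_{z'}(v,w)\big),\quad z'=y^{-1}(z).$$
Here $y_0$ is extended to $G^+$ by fixing $x$. The elements $gy_0(g)$ and $z'z^{-1}$ of $G$ preserve $V_\lambda$, and their determinants on it are roots of unity.

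Let $b$ be the determinant of $J'|_{V_\lambda}$ in a basis for which $B_z$ has determinant $1$. Then $b^2/\mu^m$ and $b\tau(b)/a^m$ are roots of unity. Therefore
$$(\mu/a)^m=\eta\,b/\tau(b)$$
for a root of unity $\eta\in K$. No prime has been chosen so far.

**Passage to a local field.** Fix $\mathfrak p\mid\ell$, and let $F$ be the completed maximal unramified extension of $K_{\mathfrak p}$. Extending scalars to $F$ does not change $\partial$. The involution $\tau$ extends to $F$, and $F/F^\tau$ is totally ramified of degree $2$.

The residue field is algebraically closed, so the norm from $F$ to $F^\tau$ is surjective. Choose $\gamma\in F$ with $\gamma\tau(\gamma)a=1$. Then $J_1=\gamma J$ is an involution with multiplier $\mu_1=\gamma^2\mu$, and $\mu_1\tau(\mu_1)=1$. Put $u=\gamma^mb$. The norm of $u$ is a root of unity, so $u$ is a unit, and
$$\mu_1^m=\eta\,u/\tau(u).\tag{4.1}$$

**Case (i).** The fixed space of $J_1$ is an $F^\tau G$-module. By Hilbert's Theorem 90, write $\mu_1=c/\tau(c)$. Then $c^{-1}B$ is defined over $F^\tau$. Lengths double on passing from $F^\tau$ to $F$, so
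$$\partial(\Lambda)\equiv v_{\mathfrak p}(c)\,\chi^\circ\pmod2.$$

By (4.1) we have $\eta\tau(\eta)=1$. Choose a root of unity $\xi\in K$ with $c_0=\xi+\eta\tau(\xi)\neq0$. Then $c_0/\tau(c_0)=\eta$ and $c_0\in\mathcal U$. Equation (4.1) gives $c^m\in uc_0(F^\tau)^\times$. Hence $v_{\mathfrak p}(c)\equiv v_{\mathfrak p}(c_0)\pmod2$. This parity is independent of $\mathfrak p$, and Lemma 4.1 applies.

**Case (ii).** Since $\tau$ acts trivially on the residue field, $\mu_1\equiv\pm1$. By (4.1) we have $\mu_1\equiv\eta$ modulo the maximal ideal. This sign is independent of $\mathfrak p$, because each of $1\pm\eta$ is zero or lies in $\mathcal U$.

As $\ell$ is odd, $\tau(\varpi)/\varpi\equiv-1$. Replacing $B$ by $\varpi B$ therefore changes the sign of $\mu_1$. By Lemma 4.1, it suffices to prove that $\partial(\Lambda)$ is even when $\mu_1\equiv\omega$.

Take $\Lambda$ maximal among the $J_1$-stable lattices with $\Lambda\subseteq\Lambda^\#$. As in Lemma 4.1, $Q=\Lambda^\#/\Lambda$ is semisimple under $G$ and $J_1$ together. It is thus killed by $\varpi$, and it is semisimple under $G$ by Clifford's theorem. The map $J_1$ acts linearly on $Q$, and multiplies the non-degenerate form induced by $\varpi B$ by $-\omega$.

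On an isotypic component $S\otimes M$ we have $J_1=y_S\otimes j$. Here $j^2=\omega$, and $j$ multiplies a non-degenerate form on $M$ by $-\omega$. Hence
$$\omega^{\dim M}=\det(j)^2=(-\omega)^{\dim M},$$
and $\dim M$ is even. ∎

## 5. Construction of Odd Models

Let $\mathcal G\times\mathbb Z/2$ act on $K$-valued class functions by $(\tau,j)f=\tau\circ f\circ x^j$. Fix a prime $p$.

**Proposition 5.1.** *Let $\Sigma\leq\mathcal G\times\mathbb Z/2$ be a $2$-group that fixes $\chi$ and contains $(\text{complex conjugation},1)$. Let $f$ be a $\Sigma$-fixed virtual character that vanishes outside the $\{2,p\}$-elements and has $\langle f,\chi\rangle$ odd.*

*Then $V$ has an odd model $(H,\lambda,z)$ with $H$ a $\{2,p\}$-group. Moreover, for each $(\tau,j)\in\Sigma$, some $y\in Gx^j$ normalises $H$ and satisfies $\lambda\circ y=\tau\lambda$.*

*Proof.* By Solomon's induction theorem [Is, Chap. 8], an odd multiple of $1_{G^+}$ is an integral combination of characters $\mathrm{Ind}_E^{G^+}1$, where $E=C\rtimes S$, $C$ is cyclic of odd order, and $S$ is a $2$-group. Restrict this relation to $G$ and pair it with $\overline f\chi$. A subgroup $E\leq G$ contributes $\langle\chi,f\rangle_E+\langle\chi,f\rangle_{x(E)}$, and these two integers are equal. So there is some $E\not\leq G$ for which $\langle\chi,f\rangle_{E\cap G}$ is odd.

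Put $E'=C_p\rtimes S$ and $H_0=E'\cap G$, where $C_p$ is the Sylow $p$-subgroup of $C$. The group $H_0$ is both a Hall $\{2,p\}$-subgroup and a quotient of $E\cap G$. The restriction of $\chi$ agrees with the inflation of $\chi|_{H_0}$ on the support of $f$. Hence
$$\langle\chi,f\rangle_{E\cap G}=\sum_{\xi\in\mathrm{Irr}(H_0)}\langle\chi,\xi\rangle_{H_0}\,\langle\mathrm{Inf}\,\xi,f\rangle_{E\cap G}.$$

Let $\hat E$ be the group of pairs $(\tau,y)\in\mathcal G\times E'$ whose image in $\mathcal G\times\mathbb Z/2$ lies in $\Sigma$. It is supersolvable, and it maps onto $\Sigma$ with kernel $H_0$. It permutes $\mathrm{Irr}(H_0)$ through $\Sigma$, preserving each term of the sum. Since $\Sigma$ is a $2$-group, some $\hat E$-fixed $\xi$ has $\langle\chi,\xi\rangle_{H_0}$ odd.

Choose $\hat E_1\leq\hat E$ minimal subject to two conditions: it maps onto $\Sigma$, and it fixes a character $\lambda$ of $H=\hat E_1\cap H_0$ that induces $\xi$.

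Suppose $H/\ker\lambda$ is non-abelian. By supersolvability, it contains an abelian non-central subgroup that is normal in $\hat E_1/\ker\lambda$. The constituents of $\lambda$ on this subgroup form a non-trivial $H$-orbit stable under $\hat E_1$. The stabiliser of one constituent then maps onto $\Sigma$ and fixes the Clifford correspondent of $\lambda$. This contradicts minimality.

So $\lambda$ is linear, and $\langle\chi,\lambda\rangle_H=\langle\chi,\xi\rangle_{H_0}$ is odd. The elements of $\hat E_1$ provide $z$ and the elements $y$. ∎

# Part II. Classical groups

> From now on, $q$ is a power of an odd prime $p$, and $G$ is one of the matrix groups in Theorem A. The subgroup $Z\leq Z(G)$ acts trivially on $V$, and $Z=1$ if $G$ is orthogonal. The integer $e$ is a multiple of $4$ and of the exponent of $G/Z$. We apply Part I to $G/Z$.

We write $\mathrm{GL}_n^\pm$ and $\mathrm{SL}_n^\pm$ for the linear and unitary groups. The automorphism $\tau_p\in\mathcal G$ inverts the $p$-power roots of unity and fixes those of order prime to $p$. For Lusztig series and Lusztig induction we follow [GM].

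## 6. Galois Action on Characters and Lattices

Here $G$ is $\mathrm{GL}_n^\pm(q)$, $\mathrm{Sp}_{2n}(q)$ or $\mathrm{SO}_n^\pm(q)$.

A semisimple element $s$ of the dual group determines a Levi subgroup $L(s)=G_0\times L_1$. The factor $L_1$ is a product of general linear and unitary groups. The factor $G_0$ is the symplectic or orthogonal group attached to the eigenvalues $\pm1$ of $s$; it is trivial when $G=\mathrm{GL}_n^\pm(q)$. The dual of $L(s)$ contains the full centraliser of $s$. Hence every character in $\mathcal E(G,s)$ has the form
$$\pm R_{L(s)}^G(\varphi_0\boxtimes\theta\varphi_1).\tag{6.1}$$
Here $\varphi_0$ lies in a series labelled by an element of order at most $2$, $\varphi_1$ is unipotent, and $\theta$ is linear of order dividing $|s|$.

For $G=\mathrm{Sp}_{2n}(q)$, let $\alpha$ be conjugation by a diagonal similitude with non-square multiplier. For the other groups put $\alpha=1$. Let $p^*=(-1)^{(p-1)/2}p$. Given $\sigma\in\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, put $j(\sigma)=1$ if $q$ is a non-square and $\sigma$ moves $\sqrt{p^*}$, and put $j(\sigma)=0$ otherwise.

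**Lemma 6.1.** *If $\varphi\in\mathcal E(G,s)$ and $\sigma$ fixes the $|s|$-th roots of unity, then $\sigma\varphi=\varphi\circ\alpha^{j(\sigma)}$.*

*Proof.* Lusztig induction commutes with $\sigma$ and with diagonal automorphisms, and $\varphi_1$ is rational. By (6.1), we may assume that $G$ is symplectic or orthogonal and that $s^2=1$. Unipotent characters of these groups are rational and $\alpha$-stable.

By [SFT, Theorems A and B], $\varphi$ is rational unless $G$ is symplectic, $s\neq1$ and $q$ is a non-square. In that case its field of values is $\mathbb Q(\sqrt{p^*})$. The other Galois conjugate of $\varphi$ has the same multiplicities in all Deligne–Lusztig characters. These multiplicities determine a character of $G$ up to diagonal automorphisms, by [GM, Thm. 4.4.23] and [Lu88]. So this conjugate is $\varphi\circ\alpha$. ∎

**Proposition 6.2.** *For these groups, $(\mathrm M_\ell)$ holds for every $\ell\neq p$.*

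*Proof.* Let $\chi\in\mathcal E(G,s)$. It occurs in some $R_T^G(\theta)$ with $\theta$ of order $|s|$ and trivial on $Z$, so $|s|$ divides $e$. Let $s'$ be the $\ell'$-part of $s$, and put $L=L(s')=G_0\times L_1$.

By [BR, Thm. B′], the bijection $\pm R_L^G:\mathcal E_\ell(L,s')\to\mathcal E_\ell(G,s')$ is induced by a Morita equivalence between the corresponding sums of blocks. Its bimodule is defined over $\mathcal O_{\mathfrak p}$, and being a Morita equivalence can be checked after a faithfully flat extension. The same statement holds for the Galois conjugate series, with the same $L$.

Extend $\sigma$ to $\overline{\mathbb Q}$ so that it fixes all $\ell$-power roots of unity. The characters in $\mathcal E_\ell(L,s')$ have the form $\varphi_0\boxtimes\theta'\varphi_1$, with $\theta'$ a fixed linear character. The labels of $\varphi_0$ and $\varphi_1$ have order dividing $2\ell^a$ for some $a$. By Lemma 6.1,
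$$\sigma(\varphi_0\boxtimes\theta'\varphi_1)=(\varphi_0\circ\alpha^{j(\sigma)})\boxtimes\sigma(\theta')\varphi_1.$$
This map is induced by an isomorphism of the block algebras of $L$, namely an automorphism of $G_0$ combined with a linear twist.

Composing the three equivalences gives a Morita equivalence for $G$ that acts as $\sigma$ on ordinary characters. It then acts as $\sigma$ on Brauer characters, and its action on lattices is the required map $\Phi$. ∎

## 7. Linear and Unitary Groups

> In this section $\tilde G=\mathrm{GL}_n^\pm(q)$ with $n\geq2$. Either $G=\tilde G$, or $G=\mathrm{SL}_n^\pm(q)$ with $n\ge3$. The character $\chi$ is non-linear.

### 7.1 The model

Every prime dividing $|\tilde G|$ divides $e$. We can thus choose a field $\tilde K$ as in Lemma 2.1 that splits $\tilde G$ and its subgroups. Let $G'$ be the stabiliser of $\chi$ in $\tilde G$. Then $\tilde KV$ extends to $G'$, and $\tilde V=\mathrm{Ind}_{G'}^{\tilde G}\tilde KV$ is simple.

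Given a partition of $n$, let $N$ be the Jordan matrix of that type. Let $h$ be its diagonal Dynkin cocharacter, chosen so that $N$ has degree $-2$. Let $J_0$ be block diagonal, with an antidiagonal block of ones for each Jordan block. In the unitary case we take $J_0$ as the Hermitian form. Define
$$x(g)=J_0\,{}^tg^{-1}J_0^{-1}.$$
This involution fixes $h$ and sends $N$ to $-N$. It dualises every character of $\tilde G$, because $x(g)^{-1}$ is conjugate to $g$.

Let $U_i\leq G$ be the unipotent subgroup formed by the degrees at least $i$. Fix a non-trivial additive character $\psi$ of $\mathbb F_q$, and define a linear character of $H=U_2$ by
$$\lambda(u)=\psi\big(\mathrm{tr}(\vartheta N(u-1))\big).$$
Here $\vartheta=1$ in the linear case, and $\vartheta^q=-\vartheta\neq0$ in the unitary case. Then $\lambda\circ x=\lambda^{-1}$.

Kawanaka proved that every irreducible character of $\tilde G$ occurs with multiplicity one in some generalised Gelfand–Graev character [Ka, §3.2]. So we can choose the partition such that $\tilde V_\lambda$ is a simple $U_1$-module. Its dimension is a power of $q$, and it lies in exactly one simple $G$-summand of $\tilde V$. Replacing $\chi$ by a $\tilde G$-conjugate, we may assume this summand is $\tilde KV$.

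The twisted form on $\tilde V$ is non-degenerate on $\tilde V_\lambda$, and hence on $\tilde KV$. Thus $\chi\circ x=\overline\chi$, the form $B$ is also twisted invariant under $G'$, and $(H,\lambda,x)$ is an odd model of $V$.

### 7.2 The lattices

**Proposition 7.1.** *Every prime is balanced for this model.*

*Proof.* **Primes $\ell\neq p$.** An element $g\in G'$ acts on $\tilde KV$ as $cA$, with $A\in\mathrm{GL}(V)$ and $c\in\tilde K$. Since $g$ has finite order, a power of $c$ lies in $K$. By Lemma 2.1, we may take $c$ to be a root of unity.

Fix $\mathfrak p\mid\ell$. The $U_1$-stable lattices in $(V_\lambda)_{\mathfrak p}$ are all homothetic. By the normalisation of $B$, and because $\dim V_\lambda$ is odd, one of them is self-dual. Call it $X$. Let $\Lambda$ be generated by $X$ under $G$ and the operators $A$.

Now extend scalars to a prime $\mathfrak P\mid\mathfrak p$ of $\tilde K$. Then $\Lambda$ is the smallest $G'$-stable lattice with $\lambda$-part $X$, and $\Lambda^\#$ is the largest. The other $G$-summands of $\tilde V$ have no $\lambda$-part. Hence $\mathrm{Ind}\,\Lambda$ and $\mathrm{Ind}\,\Lambda^\#$ are the smallest and largest $\tilde G$-stable lattices in $\tilde V_{\mathfrak P}$ with $\lambda$-part $X$. The length of their quotient is
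$$[\tilde G:G']\cdot e(\mathfrak P/\mathfrak p)\cdot\partial(\Lambda)(1),\tag{7.1}$$
where $e(\mathfrak P/\mathfrak p)$ is the ramification index.

Exactly one Brauer constituent $\varphi$ of $\tilde V$ contains $\lambda$. Two nested lattices have the same $\lambda$-part if and only if their quotient does not involve $\varphi$. For a Galois twist by $\sigma$, the corresponding constituent is $\sigma\varphi$. Proposition 6.2, applied to $\tilde G$ over $\tilde K$, therefore shows that (7.1) is the same at all primes above $\ell$. So $\ell$ is balanced.

**The prime $p$.** Simple modules in characteristic $p$ extend to the algebraic group, and $x$ sends each of them to its dual. So $(\mathrm D_p)$ holds.

The element $t=h(\sqrt{-1})$ of the algebraic group is fixed by $x$ and sends $N$ to $-N$. By Lemma 6.1, $\tau_p$ fixes the character of $\tilde V$. Suppose $y$ is an automorphism of $G$ induced by $\tilde G$, which preserves $H$ and satisfies $\lambda\circ y=\lambda^{-1}$. Then $\tau_p\chi=\chi\circ y$, since both are the constituent of $\tilde V$ that contains $\lambda^{-1}$.

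Let $\mathbf C$ be the common centraliser of $N$ and $h$ in the algebraic group underlying $G$. The Frobenius endomorphism sends $t$ to $t$ or to $t\,h(-1)$.

Suppose that $G=\tilde G$, or that some Jordan block has odd size. Then $\mathbf C/\mathbf C^\circ$ has odd order, so $h(-1)\in\mathbf C^\circ$. By Lang's theorem, $t\mathbf C^\circ$ contains an element of $G$. Proposition 4.2(i) now applies.

Otherwise $t^2=-1$, and $y_0=\mathrm{Ad}(t)$ preserves $G$. We let $y_S$ be the action of $t$ on the algebraic extension of $S$. It preserves the twisted form because $x(t)=t$, and its square is $\chi(-1)/\chi(1)$. Proposition 4.2(ii) applies. ∎

## 8. Symplectic and Orthogonal Groups

> In this section $G$ is $\mathrm{Sp}_{2n}(q)$ or a non-abelian group $\mathrm{SO}_n^\pm(q)$. We assume that $\chi\in\mathcal E(G,s)$, and that every eigenvalue $\xi$ of $s$ satisfies $\xi^{q^k+1}=1$ for some $k\geq1$.

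We take $x$ to be Prasad's duality involution [Pr]. It preserves the standard maximal torus $T$ and Sylow $p$-subgroup $U$. By the main result of [AM], it sends every irreducible character of $G$ to its conjugate. So $(\mathrm D_\ell)$ holds for all $\ell$.

For $\mathrm{Sp}_{2n}(q)$, the involution $x$ is conjugation by an element $t$ of the algebraic torus with $t^2=-1$. It is inner if $q\equiv1\pmod4$, and otherwise it agrees with $\alpha$ up to an inner automorphism. By Lemma 6.1, for all $\varphi\in\mathrm{Irr}(G)$,
$$\tau_p\varphi=\varphi\circ x^{j},\qquad j=\begin{cases}1&\text{if $G$ is symplectic},\\0&\text{if $G$ is orthogonal}.\end{cases}\tag{8.1}$$

### 8.1 Lusztig induction modulo 2

For a unitary, symplectic or special orthogonal group $C$, let $\bar R(C)$ be the lattice spanned by its unipotent characters, with the two characters of each degenerate symbol identified.

**Lemma 8.1.** *Let $D=C_0\times\mathrm{GU}_k(q^a)$ be a Levi subgroup of $C$, where $C_0$ belongs to the same family as $C$, and $a$ is odd if $C$ is unitary. Let $\rho$ be a unipotent character of $\mathrm{GU}_k(q^a)$. Then $R_D^C(-\boxtimes\rho)$ induces an injection $\bar R(C_0)/2\to\bar R(C)/2$.*

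*Proof.* The map is well defined because Lusztig induction commutes with the graph automorphism. The Levi subgroup $D$ is $2a$-split. By [BMM, Thm. 3.2], on each $2a$-Harish-Chandra series, $R_D^C$ corresponds to ordinary induction of relative Weyl groups, up to signs of the basis elements. The series are described by cores and cocores of partitions and symbols [BMM, §3], [GM, §4.6]. Distinct cores give distinct series, so we may treat one core at a time.

Put $c=a$ in the unitary case, and $c=2a$ otherwise. For a non-degenerate core, the induction is from $G(c,1,w)\times\mathfrak S_k$ to $G(c,1,w+k)$. The sum $\bigoplus_w\mathbb Z\,\mathrm{Irr}\,G(c,1,w)$, with the induction product, is a polynomial ring over $\mathbb Z$. Our map is multiplication by an irreducible character of $\mathfrak S_k$ induced to $G(c,1,k)$. This element has a constituent of multiplicity one, so multiplication by it is injective modulo $2$.

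For a degenerate core, the relative Weyl groups are $G(c,2,w)$. The degenerate symbols correspond to the pairs of characters that are conjugate under $G(c,1,w)$. Induction to $G(c,1,w)$ therefore identifies the relevant part of $\bar R$ with a direct summand of $\mathbb Z\,\mathrm{Irr}\,G(c,1,w)$. By transitivity of induction, our map is again the multiplication just considered. ∎

Write $s=s_2s_o$, where $s_2$ is the $2$-part and $s_o$ is the odd part.

**Proposition 8.2.** *There is a virtual character $f$ of $G$, vanishing outside the $\{2,p\}$-elements, such that $\langle f,\chi\rangle$ is odd. It can be chosen fixed by every element of $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)\times\langle x\rangle$ that fixes all characters in $\mathcal E(G,s_2)$.*

*Proof.* **A basis.** Let $\mathcal B$ be the union of the Lusztig series labelled by $2$-elements. We claim that $\mathcal B$ restricts to a $\mathbb Z$-basis for the restrictions of virtual characters to the $\{2,p\}$-elements.

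The centraliser of $s_o$ is dual to a Levi subgroup $M$, and $\chi=\pm R_M^G(\hat s_o\chi_0)$ with $\chi_0\in\mathcal E(M,s_2)$. On $\{2,p\}$-elements we thus have
$$\chi=\pm R_M^G(\chi_0)\in\mathbb Z\,\mathcal E(G,s_2).\tag{8.2}$$
The same argument applies to every irreducible character of $G$, so $\mathcal B$ spans.

For independence, let $\ell\neq p$ be an odd prime, and let $d_\ell$ be multiplication by the characteristic function of the $\ell$-regular elements. By [BM], $d_\ell$ changes only the $\ell$-parts of the labels of Lusztig series. By [Ge, Thm. A], it is injective on the span of the series with $\ell'$-labels. So the product of the $d_\ell$ is injective on the span of $\mathcal B$, and the claim follows.

For $\rho\in\mathcal B$, the coefficient of $\rho$ in this basis is an integral linear form on virtual characters. It is the pairing with a virtual character $f_\rho$ supported on $\{2,p\}$-elements. Any symmetry fixing $\rho$ fixes $f_\rho$. By (8.2), it remains to show that $R_M^G(\chi_0)$ is not divisible by $2$.

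**An odd coefficient.** Take a regular embedding $G\leq\tilde G$, with corresponding Levi subgroup $\tilde M$, and a character $\tilde\chi_0$ of $\tilde M$ above $\chi_0$. The restriction of $R_{\tilde M}^{\tilde G}(\tilde\chi_0)$ to $G$ is a sum of $\tilde G$-conjugates of $R_M^G(\chi_0)$. It suffices to show that this restriction is not divisible by $2$.

Jordan decomposition commutes with Lusztig induction for classical groups with connected centre [GM, Thm. 4.7.2]. It sends $R_{\tilde M}^{\tilde G}(\tilde\chi_0)$ to $\pm R_D^C(\rho_0)$, where $C$ and $D$ are the connected centralisers of $s_2$ and $s$, and $\rho_0$ is unipotent.

By our assumption on the eigenvalues, $C$ is a product of groups $\mathrm{GU}_r(q)$ and at most two symplectic or special orthogonal groups. In each factor, $D$ is reached by successive steps of the kind in Lemma 8.1. So $R_D^C(\rho_0)$ is non-zero modulo $2$ in the tensor product of the lattices $\bar R$ of the factors.

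By [Lu88], restriction from $\tilde G$ to $G$ is multiplicity free. Two characters in the series have equal restrictions if their unipotent labels lie in one orbit of the component group of the centraliser of $s_2$, and disjoint restrictions otherwise. The component group acts through graph automorphisms of the even orthogonal factors. The coefficients in $\bigotimes\bar R$ are therefore sums of the multiplicities in the restriction to $G$. One of these multiplicities must be odd. ∎

### 8.2 The lattices

**Proposition 8.3.** *The module $V$ has an odd model for which every prime dividing $|G/Z|$ is balanced.*

*Proof.* Let $e_2$ be the $2$-part of $e$.

**First case: $|s_2|<e_2$.** Let $\tau_2\in\mathcal G$ send $\zeta_{e_2}$ to $-\zeta_{e_2}$ and fix the roots of unity of odd order. It is an involution in the inertia group at $2$. By Lemma 6.1, it fixes $\chi$, and its extensions to $\overline{\mathbb Q}$ that are trivial on roots of unity of odd order fix $\mathcal E(G,s_2)$ pointwise.

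Let $\Sigma$ be generated by $(\text{complex conjugation},1)$, $(\tau_2,0)$ and $(\tau_p,j)$, with $j$ as in (8.1). Apply Proposition 5.1 to $G/Z$, using the part of $f$ from Proposition 8.2 on which $Z$ acts trivially. We obtain an odd model with $H$ a $\{2,p\}$-group.

Odd primes $\ell\neq p$ are balanced by Propositions 3.4 and 6.2. The prime $2$ is balanced by Proposition 4.2(i), and so is $p$ if $G$ is orthogonal. If $G$ is symplectic, we apply Proposition 4.2(ii) at $p$, with $y_0=x$ and with $y_S$ the action of $t$ on the algebraic extension of $S$.

**Second case: $|s_2|\geq e_2$.** Our assumption on the eigenvalues implies that $|s_2|$ divides $q+1$. So $G/Z$ has no element of order $q^2-1$, and does not contain $\mathrm{GL}_2(q)$. This leaves only $G=\mathrm{Sp}_2(q)$, $\mathrm{Sp}_4(q)$, $\mathrm{SO}_3(q)$ and $\mathrm{SO}_4^-(q)$.

Since $|s_2|\geq4$, the connected centraliser of $s$ has semisimple rank at most $1$. Hence $\chi$ is regular or semisimple. It thus has multiplicity $\pm1$ in a Gelfand–Graev character or in the Alvis–Curtis dual of one. Both are signed sums of characters $\mathrm{Ind}_U^G\lambda$, with $\lambda$ linear and trivial on the non-simple root subgroups. So $\chi$ contains one such $\lambda$ with odd multiplicity.

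In these four groups, $x$ acts by $-1$ on each simple root subgroup, and $x$ is inner in the orthogonal cases. Hence $(U,\lambda,x)$ is an odd model, and $\lambda\circ x=\tau_p\lambda$. All primes $\ell\neq p$ are balanced by Propositions 3.4 and 6.2. The prime $p$ is balanced as in the first case. ∎

## 9. Discriminants

We keep the assumptions of Section 7 or of Section 8. The aim is the following.

**Proposition 9.1.** *If $d$ is even, then $\delta\in\mathcal UK^{\times2}$.*

Choose $\tilde K$ as in Lemma 2.1, large enough to split $G$, $\mathrm{GL}_2(q)$ and, in type $A$, $\tilde G$, together with their subgroups. Let $\mathcal R$ be the group of elements of $\tilde K^\times$ that have a positive power in $\mathbb Q$. We write $\equiv$ for equality modulo $\mathcal R\tilde K^{\times2}$.

If $\delta=uc^2$ with $u\in\mathcal R$ and $c\in\tilde K$, then a power of $c$ lies in $K$. Lemma 2.1 then gives $\delta\in\mathcal UK^{\times2}$. So it suffices to prove $\delta\equiv1$, and in §§9.2–9.3 we extend scalars to $\tilde K$.

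### 9.1 Quadratic series

Suppose that $G$ is symplectic or orthogonal and that $s^2=1$. We prove Proposition 9.1 directly. We may assume $B$ is symmetric, since otherwise $\delta$ is a square.

The field $F=\mathbb Q(\chi)$ is $\mathbb Q$ or $\mathbb Q(\sqrt{p^*})$. The map $g\mapsto x(g)^{-1}$ induces an orthogonal involution on the simple component of $\mathbb QG$ attached to $\chi$. This algebra has even degree, so it contains invertible skew elements. Their reduced norms agree modulo $F^{\times2}$ and represent $\delta$ [KMRT, §§2, 7]. Let $\delta_0\in F$ be one of these norms. If $F=\mathbb Q$, we are done.

Otherwise, the non-trivial automorphism $\sigma$ of $F$ sends $\chi$ to $\chi\circ\alpha$. As $\alpha$ commutes with $x$, it preserves skew elements. So $\sigma(\delta_0)=\delta_0c^2$ for some $c\in F$, and $c$ has norm $\pm1$.

If the norm is $-1$, then $F$ is real and $p\equiv1\pmod4$, so $F$ has a unit of norm $-1$. In either case, Hilbert's Theorem 90 gives $c=u\,b/\sigma(b)$ with $u$ a unit and $b\in F$. Then $\delta_0b^2$ generates a $\sigma$-stable ideal, and so lies in $\mathcal U$.

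### 9.2 Reduction to the principal series

In type $A$, let $G'$ be as in Section 7. Otherwise put $G'=G$. Let $TU$ be a Borel subgroup of $G'$, with Weyl group $W$. Choose $z\in Gx$ that normalises the underlying algebraic torus and Borel subgroup.

**Lemma 9.2.** *Let $Y=\bigoplus_{i\in I}Y_i\subseteq V$, and suppose that $B_z$ pairs $Y_i$ perfectly with $Y_{i^\dagger}$ and trivially with the other summands, for a permutation $\dagger$ of $I$. Suppose that a $z$-stable subgroup $A\leq G'$ permutes the $Y_i$ with all orbits of even length. Then $\det(B_z|_Y)\equiv1$.*

*Proof.* Choose generators $\omega_i$ of the lines $\det Y_i$ that $A$ permutes up to roots of unity. The determinant is $\pm\prod_iB_z(\omega_i,\omega_{i^\dagger})$. By (2.1), the factors are constant on $A$-orbits up to roots of unity. ∎

In the rest of this subsection we exclude the case where $G$ is symplectic and $q\equiv3\pmod4$.

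Let $U^{(k)}$ be the subgroup of $U$ formed by the roots of height at least $k$. Then $V$ is the orthogonal sum of $V^U$ and the spaces
$$Y^{(k)}=\bigoplus_{\beta\neq1}\big(V^{U^{(k+1)}}\big)_\beta,$$
where $\beta$ runs over the non-trivial characters of the abelian group $U^{(k)}/U^{(k+1)}$.

For each Frobenius orbit of roots, some element of $T$ acts by $-1$ on the corresponding root spaces. This is immediate with diagonal matrices. For $\mathrm{SL}_n^\pm$ it uses $n\geq3$ to adjust the determinant, and for the long roots of $\mathrm{Sp}_{2n}$ it uses $\sqrt{-1}\in\mathbb F_q$.

Each $\beta$ has a non-trivial component on some orbit of roots. The $T$-orbit of this component is stable under inversion, so it has even length. The $T$-orbit of $\beta$ maps onto it equivariantly, and so has even length too. By Lemma 9.2, $\dim V^U$ is even and
$$\delta\equiv\det(B_z|_{V^U}).$$

We may assume $V^U\neq0$. Then $V^U=\bigoplus_{\theta\in\Omega}V_\theta$ for one $W$-orbit $\Omega\subseteq\mathrm{Irr}(T)$. The form $B_z$ pairs $V_\theta$ with $V_{\theta^\dagger}$, where $\dagger$ is an involution of $\Omega$.

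**Lemma 9.3.** *There are generators $\omega_\theta$ of $\det V_\theta$ such that the numbers $B_z(\omega_\theta,\omega_{\theta^\dagger})$ all agree modulo $\mathcal R$.*

*Proof.* Let $e_U$ be the averaging idempotent of $U$. For each simple reflection $r\in W$, put $T_r=e_U\dot re_U$. These operators are invertible on $V^U$, and they satisfy the braid relations modulo $T$.

By the rank one relations of [HL], $T_r^2$ preserves each $V_\theta$, and its eigenvalues are roots of unity times powers of $q$. Consider the products of the $T_r^{\pm1}$ and elements of $T$ that preserve a given $V_\theta$. Their determinants on $V_\theta$, taken modulo $\mathcal R$, depend only on their images in the finite group $W$. Since $\tilde K^\times/\mathcal R$ is torsion free, these determinants lie in $\mathcal R$.

We can therefore choose the $\omega_\theta$ so that the $T_r$ permute them modulo $\mathcal R$. The adjoint of $T_r$ for $B_z$ is $T_{z(r)}$ times an element of $T$. The lemma follows. ∎

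If $|\Omega|$ is even, Lemma 9.3 gives $\delta\equiv1$. Suppose $|\Omega|$ is odd.

If $G$ is symplectic or orthogonal, then the normal $2$-subgroup of sign changes in $W$ acts trivially on $\Omega$. So $\theta^2=1$ and $s^2=1$, and §9.1 applies.

In type $A$, choose $\theta=\theta^\dagger$ in $\Omega$. Then $\dim V_\theta$ is even, and $\delta\equiv\det(B_z|_{V_\theta})$. Extend $\theta$ to a character $\tilde\theta$ of the torus of $\tilde G$, with stabiliser $W(\tilde\theta)$.

The endomorphism algebra $\mathcal H$ of the principal series module of $\tilde\theta$ is a subalgebra of that of $\theta$. By Frobenius reciprocity, $V_\theta\cong\tilde V^U_{\tilde\theta}$ is a simple $\mathcal H$-module. By [HL] and [Lu84, Thm. 8.6], $\mathcal H$ is an Iwahori–Hecke algebra for $W(\tilde\theta)$, which is a product of Weyl groups of types $A$ and $B$. Each standard generator $a_r$ is supported on one double coset and satisfies
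$$(a_r-q^{c_r})(a_r+1)=0,\qquad c_r>0.$$

The character $\tilde\theta^\dagger$ differs from $\tilde\theta$ by a linear character of $\tilde G$. So $z$ preserves $W(\tilde\theta)$, and it permutes the simple reflections of this group because it preserves $U$. Taking adjoints thus sends $a_r$ to a multiple of $a_{z(r)}$. The quadratic relations force this multiple to be $1$.

Hence the adjoint map preserves the $\mathbb Q$-algebra generated by the $a_r$. Hecke algebras of types $A$ and $B$ with these parameters are split over $\mathbb Q$. By Schur's lemma, $B_z|_{V_\theta}$ is a scalar multiple of a rational form. Its dimension is even, so $\delta\equiv1$.

### 9.3 The remaining symplectic groups

Let $G=\mathrm{Sp}_{2n}(q)$ with $q\equiv3\pmod4$. By §9.1, we may assume $s^2\neq1$. Any eigenvalue of $s$ in $\mathbb F_q$ is $\pm1$, so $\chi$ is not in the principal series, and $V^U=0$.

Choose $z$ to act as conjugation by $\mathrm{diag}(1_n,-1_n)$. It centralises the Siegel Levi subgroup $\mathrm{GL}_n(q)$ and inverts the unipotent radical of the Siegel parabolic subgroup. So $V$ is the orthogonal sum of the eigenspaces $V_\beta$ of this radical. They are indexed by symmetric matrices, and $\mathrm{GL}_n(q)$ permutes them isometrically.

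The length of an orbit of rank $k$ is divisible by $|\mathrm{GL}_k(q):\mathrm O_k^\pm(q)|$, which is even for $k\geq2$. There are two orbits of rank one, interchanged by $\beta\mapsto\beta^{-1}$. We may represent them by the characters $\psi^{\pm1}$ of the long simple root subgroup.

The group $U_0=U\cap\mathrm{GL}_n(q)$ fixes these two characters and acts by isometries. It has odd order, so its non-trivial isotypic components pair off hyperbolically. The eigenspace for $\beta=1$ has no $U_0$-fixed vectors, since $V^U=0$. We conclude that $\delta$ is congruent to a power of
$$\det(B_z|_{Y_\psi})\,\det(B_z|_{Y_{\psi^{-1}}}).\tag{9.1}$$
Here $Y$ is the Harish-Chandra restriction of $V$ to $(\mathbb F_q^\times)^{n-1}\times\mathrm{SL}_2(q)$, and $Y_{\psi^{\pm1}}$ are its eigenspaces for the long simple root subgroup.

As an $\mathrm{SL}_2(q)$-module, $Y$ is an orthogonal sum of isotypic components $S\otimes M$, each with a product form $B_S\otimes B_M$. Each $S$ is cuspidal, because $V^U=0$. It has dimension $q-1$, because $s^2\neq1$. So $S$ extends to $\mathrm{GL}_2(q)$.

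Put $A=\mathrm{diag}(1,-1)$. The form $B_S$ satisfies
$$B_S\big(gv,\det(g)^{-1}AgA^{-1}w\big)=B_S(v,w)\qquad(g\in\mathrm{GL}_2(q)).$$
Taking $g=A$ shows that $A$ preserves $B_S$ up to sign. It also interchanges the lines $S_\psi$ and $S_{\psi^{-1}}$. Thus (9.1) is a square up to sign, and $\delta\equiv1$. This completes the proof of Proposition 9.1. ∎

## 10. Proof of Theorem A and Corollary B

*Proof of Theorem A.* It is enough to treat an irreducible character $\chi$ of $G/Z$, and we may assume it is non-linear. By Brauer's theorem, it is afforded by a $KG$-module $V$. We regard $\mathrm{SL}_2(q)\cong\mathrm{SU}_2(q)$ as $\mathrm{Sp}_2(q)$.

For the other linear and unitary groups, Propositions 7.1 and 9.1 verify the hypotheses of Proposition 3.3. So $V$ contains a free invariant lattice.

For symplectic and orthogonal groups we use induction on the rank. Let $\chi\in\mathcal E(G,s)$. If $s$ satisfies the assumption of Section 8, then Propositions 8.3, 9.1 and 3.3 give the result.

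Otherwise, $s$ has an eigenvalue $\xi\neq\pm1$ such that $\xi^{-1}$ is not conjugate to $\xi$ over $\mathbb F_q$. The centraliser of $s$ then lies in a proper split Levi subgroup of the dual group. Hence $\chi$ is Harish-Chandra induced from an irreducible character of $\mathrm{GL}_k(q)\times G_0$, where $G_0$ is a smaller group of the same family.

If $G_0\neq1$, both factors embed in $G/Z$, so their exponents divide $e$. If $G_0=1$, the inducing character factors through $\mathrm{GL}_k(q)/Z$, whose exponent divides $e$. By the linear case and the inductive hypothesis, the inducing character is afforded by a free $\mathcal O$-lattice. Inflation and induction preserve freeness, so the same is true of $\chi$. ∎

*Proof of Corollary B.* By the known Schur multipliers, $G$ is a central quotient of $\mathrm{SL}_n(q)$, $\mathrm{SU}_n(q)$ or $\mathrm{Sp}_{2n}(q)$. It contains $\mathrm{SL}_2(q)$, so its exponent is divisible by $4$, and Theorem A applies. ∎
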